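\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\dd}{\,{\mathrm{d}}}
\newcommand{\sub}{\varrho}
\newcommand{\csub}{\varrho_{\textnormal{\textsf{cyc}}}}
\newcommand{\exend}{\hfill $\Diamond$}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\begin{document}

\title[The spectral dichotomy for abelian bijective substitutions]
{A Short Proof of the Spectral Dichotomy for Abelian Bijective
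Substitutions on Compact Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma\~nibo, Rust and Walton showed that an abelian bijective substitution on a
compact alphabet, weighted by a character, is either periodic or has purely
singular continuous diffraction. We give a short, self-contained proof. A
single autocorrelation coefficient of modulus strictly between $0$ and $1$
excludes the pure point and the absolutely continuous component at once, and
outside the periodic case one of two explicit coefficients has this property.
The proof needs no primitivity and applies to every element of the subshift.
As an application, we recover the spectral types of a spin substitution
studied by the same authors.
\end{abstract}

\maketitle

\section{Introduction}

The Thue--Morse substitution is the standard source of singular continuous
diffraction \cite{Kakutani,BG:book}. Its bijective generalisations on finite
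alphabets have been studied in \cite{Queffelec,Frank,BG:squiral,Bartlett}, and
related digital sequences with values in the circle in \cite{CKM,Q79,GKS}.
Ma\~nibo, Rust and Walton \cite{MRW} treated substitutions on a compact abelian
group whose columns are translations. Their dichotomy \cite[Thm.~4.7]{MRW} says
that the Dirac comb obtained from a character has purely singular continuous
diffraction unless it is periodic, and it identifies the periodic case.

In this work, we give a simpler proof of this result, which appears below as
Theorem~\ref{thm:main}. Throughout, $L$ is the length of the substitution,
$\eta(k)$ are the autocorrelation coefficients, and $\mu$ is the measure on the
circle that they define.

We know of two earlier approaches. The first goes back to Kakutani
\cite{Kakutani} and is followed in \cite{BG:squiral,MRW}. One splits $\eta$
according to the Lebesgue decomposition of $\mu$ and argues that each part
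satisfies the same recursion as $\eta$. The absolutely continuous part is then
removed with the Riemann--Lebesgue lemma. Atoms need a separate estimate
involving all the coefficients, which is combined with Wiener's lemma in
\cite{BG:squiral} and with the theory of almost periodic measures in \cite{MRW}.
The second approach views $\mu$ as a Riesz product or a $g$-measure and uses its
ergodic theory under $z\mapsto z^L$; see \cite{Keane,Q79,Queffelec,Bartlett}.
The shortest versions known to us are \cite[Sec.~3]{BS}, which deduces
singularity from a functional equation for the measure, and \cite[Sec.~3]{BCEG},
which locates the atoms for $L=2$ by analysing periodic orbits.

Here, one test handles both components. Counting inside supertiles gives
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\eta(mL^n+k)=\eta(m)\,\eta(k).
\end{equation}
It follows that the mean of $z^{mL^n}$ over \emph{any} set of positive
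$\mu$-measure tends to $\eta(m)$. Over an atom, this mean has modulus $1$. Over
a set on which $\mu$ is absolutely continuous, it tends to $0$. Hence $\mu$ is
purely singular continuous as soon as $0<|\eta(m)|<1$ for one $m$. We can take
$m=1$ unless $|\eta(1)|$ is $0$ or $1$. In the first case $m=L-1$ works, and in
the second case the comb is periodic.

The ingredients are classical. The recursion in Proposition~\ref{prop:rec} is
the one from \cite{Kakutani,BG:squiral,MRW}, written for a power of the
substitution. Eq.~\eqref{eq:intro} is the Fourier form of strong mixing for
$z\mapsto z^L$, which is known for such measures from the work of Keane
\cite{Keane} and Queff\'elec \cite{Q79,Queffelec}; this is the earlier work
closest to ours. Weak limits of powers are also a standard tool in spectral
theory; compare \cite[Sec.~2]{ALR}. Our contribution is to reduce the whole
dichotomy to the test above. No recursion or functional equation has to be
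passed to a component of $\mu$, and no Riesz product, transfer operator, purity
law or almost periodicity is needed. Unique ergodicity and pseudo-fixed points
are not needed either. From analysis, we use only Herglotz's theorem, the
Lebesgue decomposition, the Riemann--Lebesgue lemma and the density of
trigonometric polynomials.

The proof of the dichotomy is complete at the end of Section~\ref{sec:dich}. In
Section~\ref{sec:spin}, we apply it to obtain \cite[Thm.~4.18]{MRW}, on a
substitution with infinitely many Lebesgue and singular continuous components.

\section{Substitutions on compact alphabets}

\subsection{General theory}

We use the terminology of \cite{MRW}. Let $\A$ be a compact Hausdorff space, and
let $\sigma$ be the left shift on $\A^{\Z}$.

\begin{definition}
A \emph{substitution of length} $L\geqslant 2$ is a continuous map
$\sub\colon\A\to\A^L$, extended to words and sequences by concatenation. The
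words $\sub^n(\theta)$ with $\theta\in\A$ and $n\geqslant 1$ are its
\emph{supertiles}. A word of length $M$ is \emph{legal} if it lies in the
closure, in $\A^M$, of the set of subwords of supertiles. The \emph{subshift}
$X_\sub$ consists of the $w\in\A^{\Z}$ whose finite subwords are all legal.
\end{definition}

Two further notions are needed only for the comparison in
Remark~\ref{rem:compare}. The substitution is \emph{primitive} if each non-empty
open subset of $\A$ contains, for some $n$, a letter of every word
$\sub^n(\theta)$. A \emph{pseudo-fixed point} is a $w\in X_\sub$ with
$\sub(w)=\sigma^s(w)$ for some $0\leqslant s<L$.

\subsection{Abelian bijective substitutions}

Until the end of Section~\ref{sec:dich}, $\A$ is a compact Hausdorff abelian
group, $\chi\colon\A\to S^1$ is a continuous character, and
\begin{equation}\label{eq:sub}
\sub\colon[\theta]\mapsto[\theta\beta_0]\,[\theta\beta_1]\cdots[\theta\beta_{L-1}]
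\qquad\text{with } \beta_0,\dots,\beta_{L-1}\in\A .
\end{equation}
For a digit $0\leqslant d<L$, put $u_d=\chi(\beta_d\beta_0^{-1})$, so that
$u_0=1$. For an integer $j\geqslant0$ with base-$L$ digits $d_0,d_1,\dots$, put
$u_j=u_{d_0}u_{d_1}\cdots$. We always write $N=L^n$ with $n\geqslant 1$. By
construction,
\begin{equation}\label{eq:mult}
u_{Nq+r}=u_q\,u_r\qquad\text{for } q\geqslant0 \text{ and } 0\leqslant r<N .
\end{equation}

\begin{lem}\label{lem:words}
Let $w\in X_\sub$. Every finite subword of $(\chi(w_j))_{j\in\Z}$ is a limit of
words of the form $(\xi u_i,\xi u_{i+1},\dots,\xi u_{i+M-1})$ with $|\xi|=1$.
In particular, if $\zeta^{L-1}=1$ and $u_d=\zeta^d$ for $0\leqslant d<L$, then
$\chi(w_j)=\chi(w_0)\zeta^j$ for all $j\in\Z$.
\end{lem}

\begin{proof}
By induction on $n$, the character maps $\sub^n(\theta)$ to the word
$\chi(\theta\beta_0^n)\,(u_0,\dots,u_{N-1})$. The first claim follows because
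$\chi$ is continuous. In the special case, $u_j=\zeta^j$ for all $j\geqslant0$,
since $j$ is congruent to its digit sum modulo $L-1$. The first claim then gives
$\chi(w_{j+1})=\zeta\chi(w_j)$.
\end{proof}

\section{Spectral theory}

\subsection{Dirac combs and diffraction}

Let $(a_j)_{j\in\Z}$ be a sequence in $S^1$. The \emph{autocorrelation
coefficients} of the Dirac comb $\omega=\sum_j a_j\delta_j$ are
\[
\eta(k)=\lim_{R\to\infty}\frac{1}{2R+1}\sum_{j=-R}^{R}a_j\,\overline{a_{j+k}},
\qquad k\in\Z .
\]
When these limits exist, $\eta$ is positive definite, with
$|\eta(k)|\leqslant\eta(0)=1$ and $\eta(-k)=\overline{\eta(k)}$. By Herglotz's
theorem, there is a unique probability measure $\mu$ on $S^1$ such that
\begin{equation}\label{eq:herglotz}
\eta(k)=\int_{S^1}z^k\dd\mu(z)\qquad\text{for all } k\in\Z .
\end{equation}
The \emph{diffraction} $\widehat{\gamma}$ of $\omega$ is the Fourier transform
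of $\gamma=\sum_k\eta(k)\delta_k$. It is the $\Z$-periodic lift of $\mu$ to $\R$,
so $\widehat{\gamma}$ and $\mu$ have the same spectral type; see \cite{BG:book}
for background.

\subsection{A criterion for singular continuity}

The next lemma contains all the measure theory that we need.

\begin{lem}\label{lem:test}
Let $\mu$ be a probability measure on $S^1$, with coefficients $\eta$ as in
Eq.~\eqref{eq:herglotz}. Suppose that there are integers $t_n\to\infty$ and a
number $c$ with $0<|c|<1$ such that $\eta(t_n+k)\to c\,\eta(k)$ for each
$k\in\Z$. Then $\mu$ is purely singular continuous.
\end{lem}

\begin{proof}
By assumption, $\int z^{t_n}f\dd\mu\to c\int f\dd\mu$ when $f(z)=z^k$. Both
sides are linear in $f$ and bounded by $\|f\|_{L^1(\mu)}$, and trigonometric
polynomials are dense in $L^1(\mu)$. So the convergence holds for all
$f\in L^1(\mu)$. In particular,
\[
\int_E z^{t_n}\dd\mu(z)\longrightarrow c\,\mu(E)
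\qquad\text{for every Borel set } E .
\]
If $E$ is a single point, the integral has modulus $\mu(E)$ for all $n$. As
$|c|<1$, this forces $\mu(E)=0$. If $E$ is chosen so that $\mu|_E$ is the
absolutely continuous part of $\mu$, the integral tends to $0$ by the
Riemann--Lebesgue lemma. As $c\neq0$, this again forces $\mu(E)=0$.
\end{proof}

\section{Diffraction for substitutions on compact alphabets}

\subsection{The dichotomy}\label{sec:dich}

For $w\in X_\sub$, let $\omega_\chi=\sum_j\chi(w_j)\delta_j$, with diffraction
$\widehat{\gamma_\chi}$. The correlations inside a single supertile are
\[
c_N(k)=\frac1N\sum_{0\leqslant r<N-k}u_r\,\overline{u_{r+k}},
\qquad 0\leqslant k\leqslant N .
\]

\begin{prop}\label{prop:rec}
The autocorrelation coefficients of $\omega_\chi$ exist and do not depend on
$w\in X_\sub$. For $0\leqslant k\leqslant N$ and $m\geqslant0$, they satisfy
$|\eta(k)-c_N(k)|\leqslant k/N$ and
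\begin{equation}\label{eq:rec}
\eta(Nm+k)=c_N(k)\,\eta(m)+\overline{c_N(N-k)}\,\eta(m+1).
\end{equation}
\end{prop}

\begin{proof}
For $j=Nq+r$ with $q\geqslant 0$ and $0\leqslant r<N$, Eq.~\eqref{eq:mult} gives
\begin{equation}\label{eq:split}
u_j\,\overline{u_{j+Nm+k}}=
\begin{cases}
u_q\,\overline{u_{q+m}}\cdot u_r\,\overline{u_{r+k}}, & r<N-k,\\
u_q\,\overline{u_{q+m+1}}\cdot u_r\,\overline{u_{r+k-N}}, & r\geqslant N-k.
\end{cases}
\end{equation}
First take $m=0$, so that the upper line does not depend on $q$. The sum of
$u_j\overline{u_{j+k}}$ over any $N$ consecutive indices is then within $k$ of
$Nc_N(k)$. Hence its average over any $M$ consecutive indices is within
$k/N+2N/M$ of $c_N(k)$. By Lemma~\ref{lem:words}, the same holds with
$\chi(w_j)$ in place of $u_j$. As $M\to\infty$, every limit point of these
averages lies within $k/N$ of $c_N(k)$. Since $N$ can be arbitrarily large,
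there is only one limit point, common to $u$ and all $w$. This is $\eta(k)$, and
negative $k$ follow by conjugation.

Now average Eq.~\eqref{eq:split} over $0\leqslant r<N$ and $0\leqslant q<Q$, and
let $Q\to\infty$. The two lines contribute the two terms of Eq.~\eqref{eq:rec};
for the lower one, use $r+k-N$ as the summation index.
\end{proof}

\begin{coro}\label{coro:one}
If $0<|\eta(m)|<1$ for some $m\geqslant1$, then $\widehat{\gamma_\chi}$ is
purely singular continuous.
\end{coro}

\begin{proof}
Fix $k\geqslant0$ and let $N=L^n\to\infty$. Then $c_N(k)\to\eta(k)$, while
$|c_N(N-k)|\leqslant k/N\to0$. Applying Eq.~\eqref{eq:rec} to the pairs $(m,k)$
and $(m-1,N-k)$ gives
\[
\eta(Nm+k)\to\eta(m)\,\eta(k)\qquad\text{and}\qquad
\eta(Nm-k)\to\eta(m)\,\overline{\eta(k)}=\eta(m)\,\eta(-k).
\]
So Lemma~\ref{lem:test} applies with $t_n=mL^n$ and $c=\eta(m)$.
\end{proof}

We can now prove the dichotomy. Conditions (i)--(v) are those of
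\cite[Thm.~4.7]{MRW}, and (vi) expresses them in terms of the columns.

\begin{theorem}\label{thm:main}
Let $\sub$ be a substitution as in Eq.~\eqref{eq:sub} on a compact Hausdorff
abelian group $\A$, let $\chi\in\widehat{\A}$, and let $w\in X_\sub$. The
following are equivalent.
\begin{enumerate}
\item The diffraction $\widehat{\gamma_\chi}$ is not purely singular continuous.
\item One has $|\eta(1)|=1$.
\item The comb $\omega_\chi$ is generated by a substitution
\[
\csub\colon[\theta]\mapsto
[\theta g_0]\,[\theta g_0g]\cdots[\theta g_0g^{p-1}]\,[\theta g_0]
\]
on a cyclic group $C$ of finite order $p$, where $g_0,g\in C$ and $g$ has order
$p$. That is, $\chi(w_j)=f(v_j)$ for all $j$, for some $v\in X_{\csub}$ and some
weight function $f\colon C\to\C$.
\item The comb $\omega_\chi$ is periodic.
\item The diffraction $\widehat{\gamma_\chi}$ is pure point.
\item There is a $\zeta$ with $\zeta^{L-1}=1$ such that
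$\chi(\beta_d)=\chi(\beta_0)\zeta^d$ for $0\leqslant d<L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N=L$ and $m=0$ in Eq.~\eqref{eq:rec}. The choices $k=L-1$ and $k=1$ give
\begin{align}
L\,\eta(L-1)&=\overline{u_{L-1}}+L\,\overline{c_L(1)}\,\eta(1),\label{eq:last}\\
L\,\eta(1)&=u_0\overline{u_1}+\dots+u_{L-2}\overline{u_{L-1}}+u_{L-1}\,\eta(1).
\label{eq:first}
\end{align}

(i) $\Rightarrow$ (ii). By Corollary~\ref{coro:one}, each $|\eta(m)|$ is $0$ or
$1$. If $\eta(1)=0$, Eq.~\eqref{eq:last} gives $|\eta(L-1)|=1/L$, which is
neither. So $|\eta(1)|=1$.

(ii) $\Rightarrow$ (vi). The right-hand side of Eq.~\eqref{eq:first} is a sum of
$L$ numbers of modulus $1$, and it has modulus $L$. So each summand equals
$\eta(1)$. With $\zeta=\overline{\eta(1)}$, this says that $u_d=\zeta^d$ for
$0\leqslant d<L$ and that $\zeta^{L-1}=u_{L-1}=1$.

(vi) $\Rightarrow$ (iii). By Lemma~\ref{lem:words},
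$\chi(w_j)=\chi(w_0)\zeta^j$. Take $C=\langle\zeta\rangle$, $g_0=1$ and
$g=\zeta$. Then $\csub^n(\theta)$ is the progression
$\theta,\theta\zeta,\theta\zeta^2,\dots$ of length $(p+1)^n$. Hence
$v=(\zeta^j)_{j\in\Z}$ lies in $X_{\csub}$, and we put
$f(\theta)=\chi(w_0)\theta$.

(iii) $\Rightarrow$ (iv). Regard $C$ as a subgroup of $S^1$. The substitution
$\csub$ has length $p+1$ and translations $g_0g^d$, where $g^p=1$.
Lemma~\ref{lem:words}, applied to $\csub$ and the inclusion $C\to S^1$, gives
$v_j=v_0g^j$. So $\omega_\chi$ has period $p$.

(iv) $\Rightarrow$ (v). If $p\geqslant 1$ is a period, then
$\int z^p\dd\mu=\eta(p)=1$. So $\mu$ is concentrated on the $p$th roots of unity.

(v) $\Rightarrow$ (i). This holds because $\mu\neq0$.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite[Thm.~4.7]{MRW}, $\sub$ is primitive and $w$ is a pseudo-fixed point, so
that result is a special case of Theorem~\ref{thm:main}. Under those
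assumptions, one can even take $f$ in (iii) to be the inclusion of
$C=\langle\zeta\rangle$ in $S^1$. Indeed, $\sub(w)=\sigma^s(w)$ gives
$w_0\beta_0=w_s$, and so $\chi(\beta_0)=\zeta^s$. The closed subgroup
$\chi^{-1}(C)$ therefore contains every $\beta_d$, and hence every letter of
every supertile of the identity element. By primitivity, it is all of $\A$.
Thus $\chi(w_0)\in C$, and $(\chi(w_j))_{j\in\Z}$ itself lies in $X_{\csub}$.
\exend
\end{remark}

\begin{example}
For the Thue--Morse substitution, $L=2$ and $u_1=-1$. Eq.~\eqref{eq:first} gives
$\eta(1)=-\frac13$, and Corollary~\ref{coro:one} applies with $m=1$. For the
substitution $[\theta]\mapsto[\theta]\,[\theta]\,[\theta\alpha]\,[\theta]$ of
\cite[Ex.~4.9]{MRW}, it gives
$\eta(1)=\frac13\bigl(1+2\operatorname{Re}\chi(\alpha)\bigr)$. This vanishes
when $\chi(\alpha)$ has order $3$, so a second coefficient is sometimes needed.
In that case, Eq.~\eqref{eq:last} gives $\eta(3)=\frac14$. \exend
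\end{example}

\subsection{A spin substitution}\label{sec:spin}

Now let $\A=S^1\times\{0,1\}$, let $\alpha\in S^1$ have infinite order, and
consider
\[
\sub\colon(\theta,d)\mapsto(\theta W_{d0},0)\,(\theta W_{d1},1),
\qquad
\begin{pmatrix}W_{00}&W_{01}\\W_{10}&W_{11}\end{pmatrix}
=\begin{pmatrix}1&-1\\ \alpha&\alpha\end{pmatrix}.
\]
We call $\theta$ the \emph{spin} and $d$ the \emph{digit} of a letter. We adopt
the setting of \cite[Sec.~4.3]{MRW}, which follows \cite{FM}. With its invariant
probability measure $\nu$, the subshift is an $S^1$-extension of the dyadic
odometer $\Z_2$. The fibre coordinate of $x$ is the spin of $x_0$, and the digit
of $x_0$ is the lowest binary digit of the base coordinate. For $n\in\Z$, let
$f_n(x)$ be the $n$th power of the spin of $x_0$, and put
$H_n=L^2(\Z_2)\cdot f_n$. These invariant subspaces decompose
$L^2(X_\sub,\nu)$.

\begin{theorem}[{\cite[Thm.~4.18]{MRW}}]
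The maximal spectral type of $H_n$ is pure point for $n=0$, purely singular
continuous for even $n\neq0$, and Lebesgue for odd $n$.
\end{theorem}

\begin{proof}
Let $h\in H_n$ satisfy $|h|=1$, and let $\rho_h$ be its spectral measure, with
coefficients $\int h\cdot\overline{h\circ\sigma^k}\dd\nu$. The products of $h$
with the characters of $\Z_2$ form an orthonormal basis of $H_n$. Their spectral
measures are the rotations of $\rho_h$ by the roots of unity whose order is a
power of $2$. So a convergent sum of these rotations with positive weights has
the maximal type; compare \cite{Queffelec,Bartlett}. Also, if the $k$th
autocorrelation coefficient of $(h(\sigma^jx))_{j\in\Z}$ exists and is the same
for all $x$, then it is the $k$th coefficient of $\rho_h$, by invariance and
dominated convergence.

For $n=0$, take $h=1$, for which $\rho_h$ is a point mass.

For even $n\neq0$, put $\psi(\theta,d)=(\theta\alpha^d)^n$ and
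$h(x)=\psi(x_0)$. Applied letter by letter, $\psi$ intertwines $\sub$ with the
substitution $\sub'\colon[\theta]\mapsto[\theta]\,[\theta\alpha^n]$ on $S^1$. It
therefore maps $X_\sub$ into $X_{\sub'}$. As $\alpha^n\neq1$, condition (vi) of
Theorem~\ref{thm:main} fails for $\sub'$ and the identity character. So $\rho_h$
is purely singular continuous, as are its rotations.

For odd $n$, take $h=f_n$. We use the usual Rudin--Shapiro cancellation; compare
\cite{FM}. The spin at position $j=\sum_{i<\ell}d_i2^i$ of
$\sub^\ell(\theta,d_\ell)$ is $\theta\prod_{i<\ell}W_{d_{i+1}d_i}$. Let $a_j$ be
its $n$th power, and let $k>0$ be an odd multiple of $2^b$ with $b\geqslant1$.
The binary digits of $j$ and $j+k$ agree below place $b$ and differ at place
$b$. So, for $j+k<2^\ell$, the product $a_j\overline{a_{j+k}}$ depends on
$d_{b-1}$ only through the factor
\[
\bigl(W_{d_b,\,d_{b-1}}\,\overline{W_{1-d_b,\,d_{b-1}}}\,\bigr)^n ,
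\]
which changes sign when $d_{b-1}$ is flipped. The products thus cancel on each
block $2^bq\leqslant j<2^b(q+1)$, and their sum over any interval has modulus at
most $2^{b+1}$. This bound passes to limits of subwords, and hence to all
$x\in X_\sub$. It follows that the coefficients of $\rho_h$ vanish at all even
$k\neq0$. Equivalently, $\rho_h$ and its rotation by $-1$ add up to twice the
normalised Lebesgue measure. So every rotation of $\rho_h$ is absolutely
continuous, and two of them together have Lebesgue type.
\end{proof}

\end{document}
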